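\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\B{\mathbb B}
\def\O{\mathrm O}
\def\bA{\mathbf A}
\def\bM{\mathbf M}
\def\cD{\mathcal D}
\def\tD{\widetilde{\mathcal D}}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\sR{\mathsf R}
\def\con{\mathrm{con}}
\def\com{\mathrm{com}}
\def\Gm{\Gamma_{\mathrm m}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[$(3,6)$-$K3$ surfaces and cubic surfaces]
{Short proofs for the moduli of $(3,6)$-$K3$ surfaces and marked cubic surfaces}
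\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of the three main theorems of Maeda and Nagano on
$(3,6)$-$K3$ surfaces and cubic surfaces. Their ring of meromorphic modular
forms is obtained from the Torelli theorem, the discriminant of one sextic,
and unique factorization. Their comparison between six points in $\P^2$ and
the ball quotient is obtained from affine charts cut out by Coble's
covariants, without constructing a surface. Their double coverings are
identified by the degrees of the branch divisors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two arithmetic quotients}
Six general points of $\P^2$ have two kinds of periods. Their blow-up is a
cubic surface, which determines a point of a ball quotient
\cite{ACT02,DvGK05}. The double plane branched along the six dual lines
resolves to a $K3$ surface, which determines a point of a quotient of a
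domain of type IV \cite{MSY92}. Maeda and Nagano \cite{MN26} found a large
open set shared by the two models. On the orthogonal side they also
determined a ring of meromorphic modular forms and described three double
coverings. We reprove these three results in full.

\subsection{Earlier work}
The holomorphic modular forms for the full orthogonal group were determined
by Vinberg \cite{Vin10} for the trivial character, and by Nagano and Ueda
\cite{NU22} for all characters. Wang and Williams \cite{WW24} found the
meromorphic forms with trivial character.

Several ingredients of our proofs are known. The Weierstrass family and its
period mapping come from \cite{CMS19,NU22}. Our sextic is the one attached to
the alternate elliptic fibration in \cite{CMS19,CHM20}, where its
discriminant already appears as a modular form. Meromorphic forms of weight
two arise as roots of Weierstrass coefficients, for other lattices, in
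\cite{CMW26}. That a free algebra of forms forces the group to be generated
by reflections is shown in \cite{Wan21,WW24}; we use the topological argument
going back to Armstrong \cite{Arm68}. Our description of forms with
characters parallels that of relative invariants of finite reflection groups
\cite{Sta77}. The indexing of Coble's covariants by root subsystems is taken
from \cite{Yos00,CGL09}, and charts built from units on the open moduli space
are in the spirit of \cite{HKT09}.

\subsection{Overview of the proofs}
For the ring of meromorphic forms, \cite{MN26} computes a canonical class on
a quotient stack, classifies reflections by Eichler's criterion, and takes
the forms with characters from \cite{NU22}. The proof in \cite{NU22} uses
root stacks and computer algebra. We need none of these steps. Completing a
square gives the equation of the mirrors, and factoring the square of a form
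gives the ring. The theorem of \cite{NU22} comes out of the same argument.

For the common open set, \cite{MN26} classifies $(-2)$-curves on the
blow-ups, compares geometric and lattice markings, constructs anticanonical
models in families, and applies Zariski's Main Theorem. We start from the
same description of the ball quotient by Coble's covariants. We then observe
that one product of covariants defines an affine chart on each side. The two
charts are normal and have the same prime divisors, so they are isomorphic.

For the double coverings, we show that a covering is determined by the degree
of its branch divisor. Hence no modular form has to be matched with a
projective invariant.

\section{Main results}

\subsection{Meromorphic modular forms}
Let $\bA=U\oplus U\oplus\Z\alpha_1\oplus\Z\alpha_2$, where $U$ is the
hyperbolic plane and $\alpha_i^2=-2$. Fix a component $\tD$ of
$\{\xi\in\bA\otimes\C\mid(\xi,\xi)=0,\ (\xi,\bar\xi)>0\}$, and put
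$\cD=\tD/\C^\times$. Write $\O^+$ for the stabilizer of $\tD$ in $\O(\bA)$,
and $\Gamma\subset\O^+$ for the kernel of the action on $\bA^\vee/\bA$.

A modular form of weight $k$ and character $\chi$ for $G\subset\O^+$ is a
function on $\tD$ with $f(\lambda\xi)=\lambda^{-k}f(\xi)$ and
$f(g\xi)=\chi(g)f(\xi)$. Let $H_\infty$ be the union of the
$\Gamma$-translates of $\tD\cap\alpha_2^\perp$. Let
$\mathcal A^\circ(\Gamma)_{H_\infty}$ be the direct sum, over all $k$ and
$\chi$, of the spaces of meromorphic forms for $\Gamma$ that are holomorphic
outside $H_\infty$.

Put $A=T^2+r_4T+r_8$ and $B=r_2T^2+r_6T+r_{10}$. As in \cite{MN26}, the
polynomial $d_{60}$ is defined up to a nonzero constant by
\begin{equation}\label{eq:d60}
\Disc_T(4A^3+27TB^2)=\mathrm{const}\cdot\Res_T(A,B)^3\,d_{60}(r).
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{MN26}}]\label{thm:ring}
One has
\[
\mathcal A^\circ(\Gamma)_{H_\infty}\cong
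\C[r_2,r_4,r_6,r_8,r_{10},\widetilde r_4,\widetilde r_{30}]/
(\widetilde r_4^{\,2}-r_8,\ \widetilde r_{30}^{\,2}-d_{60}(r)),
\]
with weights given by the subscripts. The characters of $\widetilde r_4$ and
$\widetilde r_{30}$ are nontrivial and independent. The $r_k$ have trivial
character, and they invert the period mapping of the $K3$ surfaces
\begin{equation}\label{eq:Sr}
z^2=y^3+(x^5+r_4x^4+r_8x^3)y+r_2x^7+r_6x^6+r_{10}x^5.
\end{equation}
\end{thm}

\subsection{Six points and cubic surfaces}
Let $\overline X=(\P^2)^6/\!/\mathrm{SL}_3$, with the symmetric
linearization. Its stable sextuples are those with distinct points, no four
on a line. Let $X_\com\subset\overline X$ consist of the stable sextuples
that do not split into two collinear triples, and let
$X(3,6)\subset X_\com$ consist of those with no collinear triple.

Let $\B^4/\Gm$ be the ball quotient of marked nodal cubic surfaces. Its
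discriminant has components $D_\con$, $D_{ijk}$ and $D_{ij}$, recalled in
Section~\ref{sec:cubic}. Put $D_{\mathrm{col}}=\bigcup D_{ijk}$ and
$D_{\mathrm{pair}}=\bigcup D_{ij}$.

The lattice $\bA$ is the even sublattice of the odd unimodular lattice
$I_{2,4}$, and it has the same orthogonal group as $\mathbf B=I_{2,4}(2)$.
Let $\Gamma_{\mathbf B}\subset\O^+$ be the kernel of the action on
$\mathbf B^\vee/\mathbf B$. Let
$\mathcal H_{\mathbf B}^{(2)}\subset\cD/\Gamma_{\mathbf B}$ be the divisor
defined by the $(-2)$-vectors of $\mathbf B$.

\begin{thm}[{\cite[Theorem 2.2]{MN26}}]\label{thm:janus}
The Coble map is an isomorphism of algebraic varieties
$X_\com\cong(\B^4/\Gm)\setminus D_{\mathrm{pair}}$. Together with the period
mapping, it gives
\[
X(3,6)\cong(\B^4/\Gm)\setminus(D_{\mathrm{col}}\cup D_{\mathrm{pair}})
\cong(\cD/\Gamma_{\mathbf B})\setminus\mathcal H_{\mathbf B}^{(2)}.
\]
\end{thm}

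\subsection{Characters and double coverings}
The variety $\overline X$ is given in $\P(2,1^6)$ by $s_1=0$ and
$z^2=4s_4-s_2^2$, where the $s_i$ are the elementary symmetric functions of
$x_1,\dots,x_6$. The Gale involution $\tau$ negates $z$. The group
$S_6^{\mathrm{fix}}$ permutes the $x_i$ and fixes $z$. Relabeling the six
points gives a second group $S_6^{\mathrm{pts}}$, which permutes the $x_i$
and multiplies $z$ by the sign.

The ring of holomorphic forms for $\O^+$, with all characters, is
\begin{equation}\label{eq:NU}
\C[v_4,v_6,v_8,v_{10},v_{12},\widetilde v_4,\widetilde v_{10},\widetilde v_{30}]
/(\widetilde v_4^{\,2}-v_8,\
\widetilde v_{10}^{\,2}-v_{10}^2+4v_8v_{12},\
\widetilde v_{30}^{\,2}-d_{60}(v)),
\end{equation}
where $d_{60}(v)$ becomes $d_{60}(r)$ under
$v=(r_4,r_6,r_8,r_{10}+r_2r_8,r_2r_{10})$. This is the theorem of
\cite{NU22}, which we reprove below. Let $\chi_k$ be the character of
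$\widetilde v_k$. With a star denoting the Baily--Borel compactification, put
$Z=(\cD/\O^+)^*\cong\P(2,3,4,5,6)$ and $Z_\chi=(\cD/\ker\chi)^*$. The
\emph{type} of a primitive vector $\delta\in\bA$ is $(\delta^2,\dv\delta)$,
where $\dv\delta$ is the positive generator of $(\delta,\bA)$.

\begin{thm}[{\cite[Theorem 2.4]{MN26}}]\label{thm:covers}
For $k=4,10,30$, the reduced branch divisors of $Z_{\chi_k}\to Z$ are
\[
\{v_8=0\},\qquad\{v_{10}^2-4v_8v_{12}=0\},\qquad\{d_{60}(v)=0\}.
\]
They are the closures of the Heegner divisors of types $(-2,2)$, $(-4,2)$ and
$(-2,1)$, respectively. One has $\ker\chi_{10}=\Gamma$ and, over
$Z\cong\P^4/S_6$,
\[
Z_{\chi_4}\cong\overline X/S_6^{\mathrm{fix}}\cong\P(2,2,3,5,6),\qquad
Z_{\chi_{30}}\cong\P^4/A_6,\qquad
Z_{\chi_4\chi_{30}}\cong\overline X/S_6^{\mathrm{pts}}.
\]
The last covering has reduced branch divisor $\{v_8d_{60}(v)=0\}$.
\end{thm}

\subsection{Organization of the paper}
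Section~\ref{sec:K3} proves Theorem~\ref{thm:ring}, apart from a polynomial
identity verified in Appendix~\ref{app}. Section~\ref{sec:cubic} recalls the
Coble map. Section~\ref{sec:comparison} proves Theorems~\ref{thm:janus}
and~\ref{thm:covers}. The proof of Theorem~\ref{thm:janus} does not depend
on Section~\ref{sec:K3}.

\section*{Notation and preliminaries}

\noindent\textbf{Lattices and mirrors.}
Root lattices are negative definite, and a root is a vector of square $-2$.
In the $K3$ lattice $L=U^{\oplus3}\oplus E_8^{\oplus2}$, take $\alpha_i$ to
be a root of the $i$-th $E_8$. Then $\bA$ is the orthogonal complement of
$\bM=U\oplus E_7\oplus E_7$. By \cite[Corollary 1.5.2, Theorem 1.14.4]{Nik80},
$\Gamma$ is the group of isometries of $L$ that fix $\bM$ pointwise and
preserve $\tD$, and the primitive embedding $\bM\subset L$ is unique up to
isometry. The discriminant form of $\bA$ has just one nontrivial
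automorphism. Hence $\O^+=\Gamma\sqcup\Gamma\sigma$, where $\sigma$ exchanges
$\alpha_1$ and $\alpha_2$.

A \emph{mirror} of $G\subset\O^+$ is the fixed locus $\tD\cap\delta^\perp$ of
a reflection $s_\delta\in G$. Every other nontrivial element has a fixed
locus of codimension at least two, since a hypersurface of $\tD$ spans at
least a hyperplane of $\bA\otimes\C$. As $L$ is even and unimodular, the
reflections in $\Gamma$ are exactly those in the roots of $\bA$.

\smallskip
\noindent\textbf{Elliptic $K3$ surfaces.}
An elliptic $K3$ surface $S$ comes with a section. It has a minimal equation
$z^2=y^3+g_2(x)y+g_3(x)$ with $\deg g_2\le8$ and $\deg g_3\le12$. The fiber
and the section span a copy of $U$. For a fiber $F$, let $R(F)$ be spanned by
the components that miss the section. We use Kodaira's classification, the
surjectivity of the period mapping, and the Torelli theorem in the following
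standard forms \cite[Chapters 7, 11, 14]{Huy16}.
\begin{enumerate}
\item[(K1)] The nonzero $R(F)$ are the irreducible summands of the root
sublattice of $\mathrm{NS}(S)\cap U^\perp$. They correspond to the singular
points of the Weierstrass model. One has $R(F)\cong E_7$ exactly when
$(g_2,g_3)$ vanishes to orders $(3,\ge5)$, and $R(F)\cong E_8$ exactly for
orders $(\ge4,5)$.
\item[(K2)] Every $\xi\in U^\perp\otimes\C$ with $(\xi,\xi)=0<(\xi,\bar\xi)$
is the period of an elliptic $K3$ surface with a $2$-form. An isometry of
$H^2$ between two such surfaces that respects the fiber, the section and the
$2$-form is induced by an isomorphism, after composition with an element of
the Weyl group of $\bigoplus_F R(F)$.
\end{enumerate}

\section{Periods of elliptic \texorpdfstring{$K3$}{K3} surfaces}\label{sec:K3}

\subsection{The family and its mirrors}
Let $p=t^3+v_4t+v_6$, and let $l=l_1t+l_0$ and $m=m_1t+m_0$ be nonzero
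polynomials. Consider the surface and the $2$-form
\begin{equation}\label{eq:family}
w^2=p(t)+x\,l(t)+x^{-1}m(t),\qquad \eta=\frac{dx\wedge dt}{xw}.
\end{equation}
With $y=x^2t$ and $z=x^3w$, this is the Weierstrass equation with
\[
g_2=l_1x^5+v_4x^4+m_1x^3,\qquad g_3=l_0x^7+v_6x^6+m_0x^5.
\]
Let $\cN$ be the five-dimensional manifold of pairs $(p,l\otimes m)$. Define
functions on $\cN$ by
\[
lm=v_8t^2+v_{10}t+v_{12},\qquad d=\Disc_t(p^2-4lm).
\]
Giving $t$ weight $2$ shows that $d\in\C[v]$ has weight $60$. The next
proposition is essentially in \cite[Section 2]{NU22}, and we include a proof.

\begin{prop}\label{prop:period}
The period of $\eta$ gives an isomorphism $\cN\cong\tD/\Gamma$. The functions
$v_4$, $v_6$ and $l_im_j$ have weights $4$, $6$ and $12-2i-2j$. The
involution $\sigma$ exchanges $l$ and $m$, and the image of $H_\infty$ is
$\{l_1=0\}$.
\end{prop}

\begin{proof}
Consider elliptic $K3$ surfaces with a nonzero $2$-form and two distinct
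fibers $F_1,F_2$, where each $R(F_i)$ is $E_7$ or $E_8$. Place $F_1$ at $x=0$
and $F_2$ at $x=\infty$. By (K1), these surfaces are exactly those of
\eqref{eq:family}; minimality amounts to $l,m\ne0$. The remaining coordinate
changes are $(x,t,w)\mapsto(\mu x,\kappa^2t,\kappa^3w)$, and they multiply
$\eta$ by $\kappa^{-1}$. Requiring $\eta$ to be the given form fixes
$\kappa$, while $\mu$ rescales $l$ and $m$ inversely. So $\cN$ classifies
these data. The action of $\kappa$ gives the weights.

A \emph{marking} is an isometry $H^2(S,\Z)\to L$ that takes the fiber and the
section to a fixed basis of $U\subset\bM$, takes $R(F_i)$ to a lattice
containing the $i$-th $E_7$, and takes $[\eta]$ into $\tD$. Markings exist.
Indeed, $\bM$ has no proper even overlattice, so all its embeddings are
primitive, and $-1$ on one summand $U$ of $\bA$ exchanges $\tD$ with its
conjugate. The Weyl group of $R(F_i)$ fixes $[\eta]$ and is transitive on the
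embeddings $E_7\to R(F_i)$. Hence the period is well defined modulo $\Gamma$.

The resulting map $\cN\to\tD/\Gamma$ is injective by (K2). It is surjective
by (K2) and (K1), since the only irreducible root lattices containing $E_7$
are $E_7$ and $E_8$. Locally on $\cN$, after a finite base change, the family
has a simultaneous resolution \cite{Art74}, and a marking of a very general
member specializes to a marking of every member. So the map is holomorphic. A
holomorphic bijection of normal spaces is an isomorphism.

The involution $\sigma$ exchanges $F_1$ and $F_2$. So does the substitution
$(x,w)\mapsto(1/x,-w)$, which preserves $\eta$ and exchanges $l$ and $m$.
Finally, if the period is orthogonal to $\alpha_2$, then $R(F_2)$ is the
second $E_8$, so $l_1=0$. The image of $H_\infty$ is therefore a closed
hypersurface inside the irreducible hypersurface $\{l_1=0\}$, and the two
coincide.
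\end{proof}

\begin{lem}\label{lem:mirrors}
The union of the mirrors of $\Gamma$ is the zero set of $v_8d$ in $\tD$.
\end{lem}

\begin{proof}
By (K1), the period is orthogonal to a root of $\bA$ in exactly two cases:
some $R(F_i)$ is $E_8$, or the Weierstrass model is singular over some
$x\in\C^\times$. The first case is $v_8=l_1m_1=0$. The second says that the
curve
\[
C\colon\ l(t)x^2+p(t)x+m(t)=0\qquad\text{in }\P^1_x\times\C_t
\]
is singular at a point with $x\ne0,\infty$. The restriction on $x$ can be
dropped, because $l$ and $m$ have no multiple root.

Fix $t_0$. If $l,p,m$ do not all vanish at $t_0$, then a M\"obius change of
$x$ and completion of the square turn $C$ into $u^2=p^2-4lm$ over a
neighborhood of $t_0$. So $C$ is singular over $t_0$ exactly when $t_0$ is a
multiple root of $p^2-4lm$. If all three vanish at $t_0$, then $t_0$ is a
multiple root, and $C$ is singular where the line $t=t_0$ meets the residual
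curve. Thus the second case is $d=0$.
\end{proof}

On $\{l_1\ne0\}$ there is a unique normalization
\[
l=t+r_2,\qquad m=r_8t+r_{10},\qquad p=t^3+r_4t+r_6,
\]
which turns \eqref{eq:family} into \eqref{eq:Sr}. Here $r_2=l_0/l_1$,
$r_8=l_1m_1$ and $r_{10}=l_1m_0$. By Proposition~\ref{prop:period}, each
$r_k$ is a $\Gamma$-invariant meromorphic form of weight $k$, and
\begin{equation}\label{eq:chart}
(r_2,\dots,r_{10})\colon\ (\tD\setminus H_\infty)/\Gamma
\xrightarrow{\ \sim\ }\C^5\setminus\{r_8=r_{10}=0\}.
\end{equation}

\begin{lem}\label{lem:irred}
The polynomial $d$ is irreducible in $\C[r]$ and in $\C[v]$.
\end{lem}

\begin{proof}
Put $\phi=p+xl+m/x$. By the preceding proof, $d$ vanishes at a point of
\eqref{eq:chart} exactly when $\phi=\phi_x=\phi_t=0$ has a solution in
$\C^\times\times\C$. These three equations express $r_6,r_2,r_4$ in terms of
$x,t,r_8,r_{10}$, so $\{d=0\}$ is irreducible. On the line
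$r=(r_2,0,0,0,1/4)$ we have
\[
d=\Disc(t^6-t-r_2)=5^5+6^6r_2^5,
\]
so $d$ is not a proper power. Hence it is irreducible in $\C[r]$. Proper
factors in $\C[v]$ would be homogeneous of positive weight, and would give
proper factors in $\C[r]$.
\end{proof}

\subsection{Modular forms with characters}

\begin{lem}\label{lem:characters}
Let $(G,\Omega)$ be $(\Gamma,\tD\setminus H_\infty)$ or $(\O^+,\tD)$. Suppose
that invariant meromorphic forms $y_1,\dots,y_5$ of positive weights identify
$\Omega/G$ with the complement in $\C^5$ of an algebraic set of codimension
at least two. Let $b_1,\dots,b_n\in\C[y]$ be pairwise coprime irreducible
polynomials, homogeneous of even weights. Suppose that they are holomorphic
on $\tD$ and that their product vanishes exactly on the mirrors of $G$.

Then $b_j=\beta_j^2$ for holomorphic forms $\beta_j$ with independent
characters of order two. The ring of meromorphic forms for $G$, with all
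characters, that are holomorphic on $\Omega$ is
\[
\C[y,\beta_1,\dots,\beta_n]/(\beta_1^2-b_1,\dots,\beta_n^2-b_n).
\]
\end{lem}

\begin{proof}
A function invariant under a reflection vanishes to even order on its mirror.
So the divisor of $b_j$ on $\tD$ is even. Since $\tD\cong\cD\times\C^\times$
with $\cD$ contractible, $b_j$ has a homogeneous holomorphic square root
$\beta_j$. Each element of $G$ sends $\beta_j$ to $\pm\beta_j$.

Next, let $G_0$ be the normal subgroup generated by the reflections in $G$.
Remove from $\Omega$ the fixed loci of all nontrivial elements that are not
reflections, and call the rest $\Omega'$. We have removed a closed analytic
set of codimension at least two, so $\Omega'$ is connected and $\Omega'/G$ is
simply connected. All stabilizers of points of $\Omega'$ lie in $G_0$. Thus
$\Omega'/G_0\to\Omega'/G$ is a connected unramified covering with group
$G/G_0$, which forces $G=G_0$. Hence every character of $G$ has trivial
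square.

By Hartogs' theorem, an invariant form holomorphic on $\Omega$ extends to
$\C^5$, and by homogeneity it lies in $\C[y]$. So if $f\ne0$ is a form with
any character, holomorphic on $\Omega$, we can write
\[
f^2=g^2h,\qquad g,h\in\C[y],\quad h\text{ square-free}.
\]
Then $h=(f/g)^2$ has even order along every divisor of $\Omega$. Over a
general point of a prime divisor other than the $\{b_j=0\}$, the map
$\Omega\to\Omega/G$ is a local isomorphism, so $h$ cannot vanish on such a
divisor. Therefore $f\in\C[y]\beta_J$, where $\beta_J=\prod_{j\in J}\beta_j$
for some $J\subset\{1,\dots,n\}$.

If $J\ne\emptyset$, then $\beta_J^2$ is not a square in $\C[y]$, so $\beta_J$
is not invariant. Hence the $\beta_J$ have distinct characters, and the ring
is $\bigoplus_J\C[y]\beta_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
By \eqref{eq:chart} and Lemmas~\ref{lem:mirrors} and~\ref{lem:irred},
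Lemma~\ref{lem:characters} applies to $\Gamma$ with $y=r$, $b_1=v_8=r_8$ and
$b_2=d$. Proposition~\ref{prop:d60} shows that we may take $d_{60}=d$ in
\eqref{eq:d60}.
\end{proof}

\section{Moduli of marked cubic surfaces}\label{sec:cubic}

\subsection{Roots and covariants}
Let $\sR$ be the set of the $36$ roots of $E_6$ up to sign. In the standard
basis $e_0,\dots,e_6$ of $I_{1,6}$ they are
\[
ij=e_i-e_j,\qquad ijk=e_0-e_i-e_j-e_k,\qquad \con=2e_0-e_1-\dots-e_6.
\]
The Weyl group $W=W(E_6)$ is transitive on $\sR$. Let $\sR'\subset\sR$
consist of $\con$ and the twenty triples. For six points $p_1,\dots,p_6$ of
$\P^2$, put $[ijk]=\det(p_i,p_j,p_k)$. Let $[\con]$ be the $6\times6$
determinant that vanishes when the points lie on a conic. The moduli space
$\cM$ of smooth marked cubic surfaces is the open set of $\overline X$ where
none of these $21$ brackets vanishes.

There are forty subsystems $\Sigma\subset\sR$ of type $3A_2$. Up to
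relabeling, they are
\begin{align*}
(123)(456)&=\{12,13,23;\ 45,46,56;\ 123,456,\con\},\\
(12)(34)(56)&=\{12,134,234;\ 34,356,456;\ 56,125,126\}.
\end{align*}
\emph{Coble's covariants} are the cubic forms
$c_\Sigma=\prod_{\alpha\in\Sigma\cap\sR'}[\alpha]$ on $\overline X$. They
define the \emph{Coble map} $\Phi\colon\overline X\dashrightarrow\P^{39}$,
whose image spans a $\P^9$. Let $Y$ be the closure of the image. We also
write $c_\Sigma$ for the coordinates on $\P^{39}$.

\subsection{The ball quotient}
We use the following description, which is also the starting point of
\cite{MN26}. See \cite[Sections 2.8--2.13 and 9]{DvGK05},
\cite[Corollary 5.9]{CGL09} and \cite{ACT02,AF02,Yos00}.
\begin{enumerate}
\item[(C1)] The map $\Phi$ embeds $\cM$ as an open subset of $Y$. The variety
$Y$ is normal and is isomorphic to $(\B^4/\Gm)^*$. The group $W$ acts on $Y$,
and it permutes the sections $\{c_\Sigma=0\}$ as it permutes the subsystems.
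\item[(C2)] The complement $Y\setminus\cM$ consists of $36$ prime divisors
$\overline D_\alpha$, $\alpha\in\sR$, which $W$ permutes as it permutes the
roots. For $\alpha\in\sR'$, the divisor $\overline D_\alpha$ is by definition
the proper transform of the prime divisor $\{[\alpha]=0\}$.
\item[(C3)] Each cusp lies on nine of the $\overline D_\alpha$. Two distinct
divisors $D_\alpha=\overline D_\alpha\cap(\B^4/\Gm)$ meet only if their roots
are orthogonal.
\end{enumerate}
Outside $\cM$, these facts describe $\Phi$ only at the generic points of the
$21$ divisors $\{[\alpha]=0\}$.

\section{Comparison of the two quotients}\label{sec:comparison}

\subsection{Common affine charts}
Call a subset of $\sR$ \emph{orthogonal} if its roots are pairwise
orthogonal.

\begin{lem}\label{lem:Xcom}
A sextuple defines a point of $X_\com$ if and only if the set
$\{\alpha\in\sR'\mid[\alpha]=0\}$ is orthogonal.
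\end{lem}

\begin{proof}
Up to relabeling, the nonorthogonal pairs in $\sR'$ are $\{123,124\}$,
$\{123,456\}$ and $\{123,\con\}$. The equations $[123]=[124]=0$ say that
$p_1=p_2$ or that $p_1,\dots,p_4$ are collinear. So the first two kinds of
pair give exactly the conditions excluded from $X_\com$. The third adds
nothing. A conic through three distinct collinear points $p_1,p_2,p_3$
contains their line, so either that line contains a fourth point or
$[456]=0$.
\end{proof}

\begin{lem}\label{lem:cover}
If $I\subset\sR$ is nonempty and orthogonal, then $\sR\setminus I$ is the
union of the subsystems $\Sigma$ disjoint from $I$.
\end{lem}

\begin{proof}
Using $W$, assume that $\con\in I$. The other members of $I$ are then
mutually disjoint pairs $ij$. Take a pair outside $I$, say $12$. Of the three
ways to split $\{3,4,5,6\}$ into pairs, at most one uses a member of $I$. So
we may assume $34,56\notin I$. The subsystems $(12)(34)(56)$ and
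$(12)(56)(34)$ are disjoint from $I$, and together they contain $12$ and all
four triples $12k$. This suffices, since every triple contains a pair outside
$I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:janus}]
The hyperplane section $Y\cap\{c_\Sigma=0\}$ has pure codimension one and
misses $\cM$, so it is a union of divisors $\overline D_\alpha$. Evaluation
at a general sextuple on a conic shows that it contains $\overline D_\con$
exactly when $\con\in\Sigma$. By $W$-equivariance,
\begin{equation}\label{eq:zeros}
Y\cap\{c_\Sigma=0\}=\bigcup_{\alpha\in\Sigma}\overline D_\alpha.
\end{equation}

For a nonempty orthogonal $I\subset\sR'$, put
$f_I=\prod_{\Sigma\cap I=\emptyset}c_\Sigma$. Let $X_I\subset\overline X$ and
$Y_I\subset Y$ be the open sets where $f_I\ne0$. Both are affine and normal.
By Lemma~\ref{lem:cover} and \eqref{eq:zeros},
\[
X_I=\{[\alpha]\ne0\text{ for all }\alpha\in\sR'\setminus I\},\qquad
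Y_I=Y\setminus\bigcup_{\alpha\in\sR\setminus I}\overline D_\alpha.
\]
By Lemma~\ref{lem:Xcom}, the union of the $X_I$ is $X_\com$. Since $|I|\le6$,
(C3) shows that $Y_I$ contains no cusp, and that the union of the $Y_I$ is
$(\B^4/\Gm)\setminus D_{\mathrm{pair}}$.

The Coble map restricts to a birational morphism $X_I\to Y_I$. A prime
divisor of $Y_I$ either meets $\cM$ or is $D_\alpha\cap Y_I$ with
$\alpha\in I$. In both cases it is dominated by a prime divisor of $X_I$. In
the second case this divisor is $\{[\alpha]=0\}$, which meets $X_I$ because
no other bracket vanishes at its general point. The local rings of the two
divisors are discrete valuation rings of the same field, one dominating the
other, so they are equal.

A regular function on $X_I$ therefore has no pole on $Y_I$, and by normality
it is regular on $Y_I$. As both varieties are affine, $X_I\to Y_I$ is an
isomorphism. The inverses agree on the dense set $\cM$, so they glue. This
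proves the first assertion.

The isomorphism carries $\{[ijk]=0\}$ onto $D_{ijk}\setminus
D_{\mathrm{pair}}$. Removing these divisors gives
$X(3,6)\cong(\B^4/\Gm)\setminus(D_{\mathrm{col}}\cup D_{\mathrm{pair}})$. The
remaining isomorphism,
$X(3,6)\cong(\cD/\Gamma_{\mathbf B})\setminus\mathcal H_{\mathbf B}^{(2)}$,
is \cite[Proposition 2.10.1]{MSY92}, which is quoted in the same way in
\cite{MN26}.
\end{proof}

\subsection{The double coverings}
We need one more classical fact. The period mapping extends to an isomorphism
$\overline X\cong(\cD/\Gamma_{\mathbf B})^*$, under which
$\O^+/\Gamma_{\mathbf B}$ becomes $S_6^{\mathrm{fix}}\times\langle\tau\rangle$.
See \cite[Propositions 2.8.2 and 2.10.1, Section A.2]{MSY92}, or the summary
in \cite[Section 4]{NU22}. This gives the identification
$Z\cong\P^4/S_6=\Proj\C[s_2,\dots,s_6]$.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
The product $lm$ determines $l\otimes m$ up to exchanging the factors. By
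Proposition~\ref{prop:period}, the $v_k$ therefore identify
$\tD/\O^+=\cN/\sigma$ with $\C^5\setminus\{v_8=v_{10}=v_{12}=0\}$.

By Lemmas~\ref{lem:mirrors} and~\ref{lem:irred}, the image of the mirrors of
roots in this quotient has two irreducible components, $\{v_8=0\}$ and
$\{d=0\}$. Roots of different types give different components, both types
occur, and $\alpha_2$ gives the first. So the components have types $(-2,2)$
and $(-2,1)$.

A reflection $s_\delta$ is integral exactly when $\delta^2\mid2\dv\delta$,
and $\dv\delta\le2$. So the reflections in $\Gamma\sigma$ are those of type
$(-4,2)$. The fixed locus of $\sigma$ in $\cN$ is the hypersurface
\[
0=(l_1m_0-l_0m_1)^2=v_{10}^2-4v_8v_{12}.
\]
Its preimage in $\tD$ is the union of the fixed loci of the elements of
$\Gamma\sigma$. Having pure codimension one, it is the union of the mirrors
of type $(-4,2)$.

Lemma~\ref{lem:characters} now applies to $\O^+$ with the three polynomials
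$v_8$, $v_{10}^2-4v_8v_{12}$ and $d$, and it yields \eqref{eq:NU}. We may take
$\widetilde v_{10}=l_1m_0-l_0m_1$, so $\ker\chi_{10}=\Gamma$.

Let $\chi$ be a nontrivial character for which $Z_\chi\to Z$ has degree two.
By \eqref{eq:NU}, $Z_\chi=\Proj(\C[v]\oplus\C[v]\beta)$, where $\beta$ is a
nonempty product of distinct $\widetilde v_k$. With the halved weights
$2,3,4,5,6$, the group $\C^\times$ acts freely on $\C^5$ outside codimension
two. So the reduced branch divisor is $\{\beta^2=0\}$. For the seven choices
of $\beta$, its class in $\mathrm{Cl}(Z)=\Z$ is
\[
4,\quad10,\quad30,\quad14,\quad34,\quad40,\quad44.
\]
These numbers are distinct, so the class determines $\chi$.

The subgroups $S_6^{\mathrm{fix}}$, $A_6\times\langle\tau\rangle$ and
$S_6^{\mathrm{pts}}$ have index two in $\O^+/\Gamma_{\mathbf B}$. Hence the
three quotients of $\overline X$ are coverings $Z_\chi$. They arise from
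$\C[s_2,\dots,s_6]$ by adjoining $z$, $\prod_{i<j}(x_i-x_j)$ and the product
of these two, respectively. Their branch divisors have degrees $4$, $30$ and
$34$, so their characters are $\chi_4$, $\chi_{30}$ and $\chi_4\chi_{30}$.
The second quotient is $\P^4/A_6$. Eliminating $s_4$ shows that the first is
$\Proj\C[z,s_2,s_3,s_5,s_6]=\P(2,2,3,5,6)$.
\end{proof}

\appendix
\section{On the polynomial \texorpdfstring{$d_{60}$}{d60}}\label{app}

It remains to match $d$ with the definition \eqref{eq:d60}. We claim no
novelty for the identity below; compare \cite{CHM20}, and
\cite[Lemma 6.1]{HU22} for the cube. Put $P=4A^3+27TB^2$ and
$\ell=\Res_T(A,B)$.

\begin{prop}\label{prop:d60}
One has $\Disc_TP=2^{-4}3^{18}\,\ell^3d$.
\end{prop}

\begin{proof}
Let $T$ be a root of $P$ in an algebraic closure of $\C(r)$. It is integral
over $\C[r]$, since $P$ has leading coefficient $4$. At this root
$(A^2/B)^2=-27TA/4$, so $A^2/B$ is integral. Hence so is
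\[
P'/B=12A'A^2/B+27B+54TB'.
\]
Take the product over the six roots and use $\Res(P,B)=16\ell^3$. It follows
that $\Disc P/\ell^3$ is integral over $\C[r]$, and so is a polynomial.
Giving $T$ weight $4$, we find that its weight is $120-3\cdot20=60$.

The cubic $\phi=t^3+(A(x)t+B(x))/x$ of Lemma~\ref{lem:irred} has discriminant
$-P(x)/x^3$. If $d=0$ at a point of \eqref{eq:chart}, then $\{\phi=0\}$ has a
singular point $(x_0,t_0)$, and $x_0$ is a multiple root of this
discriminant. So the irreducible polynomial $d$ divides $\Disc P$. It cannot
divide $\ell$, which has smaller weight. Thus $\Disc P/\ell^3$ is a constant
multiple of $d$.

At $r=(0,0,0,0,1)$ we have $\ell=1$,
$\Disc P=\Disc(4T^6+27T)=5^54^43^{18}$ and $d=\Disc(t^6-4t)=5^54^6$. This
gives the constant.
\end{proof}

\begin{rem}
The resultant formula of \cite{MN26} follows by their calculation. With
$E=3TA'B-AB-2TAB'$, one has $TBP'\equiv4A^2E\pmod P$. Up to constants, the
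products of $T$, $B$, $P'$ and $A$ over the roots of $P$ are $r_8^3$,
$\ell^3$, $\ell^3d$ and $r_8\ell^2$. Hence
$\Res(P,E)=\mathrm{const}\cdot r_8\ell^2d$.
\end{rem}

\end{document}
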